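\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\deg}{\widetilde{\operatorname{deg}}}
\newcommand{\BB}{\mathbb}
\newcommand{\pf}{\noindent {\it Proof. }}
\newcommand{\qed}{\nopagebreak $\qquad$ $\square$ \vskip5pt}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Pl}{\operatorname{Pl}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\V}{{\cal V}}
\newcommand{\K}{{\cal K}}

\begin{document}

\title{\bf Poisson-Type Operators on Hyperboloids and the Schr\"odinger Model
in Arbitrary Signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frenkel and Libine found that a Poisson-type operator $\Pl_R$ on the split
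quaternions annihilates the discrete series of $SL(2,\BB R)$ and acts on the
continuous series through the reciprocal of the Plancherel density. They also
computed its derivative $\Pl'_R$ in the Schr\"odinger model for $O(3,3)$.
We extend both results to every indefinite space $\BB R^{p,q}$ of dimension
$n=p+q\ge3$ and to both sides of the light cone. The operators are governed by
the single function $(\cosh\pi\nu-\cos\pi\kappa)/(\nu\sinh\pi\nu)$, where
$\kappa$ records signature and parity. We then replace the Poisson kernel by
complex powers of the distance, diagonalize each of the two boundary values,
and find the exact strip of exponents for which they are bounded on $L^2$.
As a consequence, $\Pl_R$ maps $L^a$ of the hyperboloid boundedly into the
Schr\"odinger model if and only if $2-2/n\le a<2$.
\end{abstract}

\section{Introduction}

The unit hyperboloid in the split quaternions
$\BB H_{\BB R}\simeq\BB R^{2,2}$ is the group $SL(2,\BB R)$. In \cite{FL2}
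Frenkel and Libine integrate over the hyperboloid $N(X)=R^2$ against the jump
of the Poisson kernel $1/N(X-W)$. The resulting operator $\Pl_R$ reveals the
Plancherel measure of $SL(2,\BB R)$ (\cite{FL2}, Theorem 94). In \cite{FL3}
they pass to $\Pl'_R=\frac12\frac{d}{d(R^2)}\Pl_R$ and obtain the following
result.

\begin{thm}[\cite{FL3}, Theorem 2]  \label{FL}
The discrete series lies in the kernel of $\Pl'_R$. Let $\phi$ be a matrix
coefficient of the continuous series, extended to a harmonic function
homogeneous of degree $2l$, $\re l=-\frac12$. Then, for $N(W)>0$ and in the
sense of wave packets,
$$
(\Pl'_R\phi)(W)=R^{4l}\,N(W)^{-2l-1}\,\phi(W)\cdot
\begin{cases}
\coth(\pi\im l) & \text{if $\phi$ is even;}\\
\tanh(\pi\im l) & \text{if $\phi$ is odd.}
\end{cases}
$$
\end{thm}

The proof in \cite{FL2} uses the Cayley transform to Minkowski space, and the
one in \cite{FL3} uses the Kobayashi-Mano kernel \cite{KobM} for $O(3,3)$.
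Both are specific to signature $(2,2)$.

In this paper we remove the restrictions on the signature and on the point $W$
(Theorems \ref{main} and \ref{derivative}), and we let the exponent of the
kernel vary (Theorem \ref{powers}). Odd dimensions are included, although
in general the conformal group then has no corresponding representation.
We also find exactly on which Lebesgue spaces $\Pl_R$ is bounded
(Theorem \ref{sharp}). This last result, which is not contained in
\cite{FL2,FL3} even for $SL(2,\BB R)$, is equivalent to a sharp trace theorem
for the ultrahyperbolic equation. The method is to restrict a Fourier transform
to hyperboloids and to let these hyperboloids degenerate to the cone. It needs
no matrix coefficients and no prior knowledge of the Plancherel formula.

Harmonic analysis on real hyperboloids is classical \cite{St1,Ro,Fa}, and the
use of harmonic extensions, including the substance of part (a) of
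Theorem \ref{derivative}, goes back to Strichartz \cite{St1}. Bessel function
formulas of the kind given in Propositions \ref{Bessel} and \ref{mixed} are due
to Strichartz \cite{St2} and Rallis-Schiffmann \cite{RS}. We do not claim these
as new, but we prove them in the operator form that we need. Projections
separating the series were found by Gindikin \cite{Gi} and Molchanov
\cite{Mo1}. Complex powers of the distance between two points of the same
hyperboloid, a limiting case of Theorem \ref{powers}, are the Berezin kernels
studied by Molchanov \cite{Mo2}. Cauchy formulas in arbitrary signature were
obtained by Libine and Sandine \cite{LS}. The interpolation in Section
\ref{sharp-section} follows the scheme of the Stein-Tomas theorem \cite{Ste2};
see \cite{HS,GL} for related estimates on Riemannian hyperbolic spaces. In that
case, $p=1$, Theorem \ref{sharp} reduces to known Poincar\'e-Sobolev
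inequalities of order $1/2$.

\section{Statement of the Main Results}

Let $p,q\ge1$, $n=p+q\ge3$ and $\rho=(n-2)/2$. On $\BB R^{p,q}$ we have the
bilinear form $\langle X,Y\rangle$, the quadratic form
$N(X)=\langle X,X\rangle$, the wave operator $\square$, the Euclidean norm
$\|X\|$ and the Lebesgue measure $dV$. Set
$$
H_R=\{N=R^2\},\qquad H^\pm=\{N=\pm1\},\qquad C=\{N=0\}.
$$
The hyperboloid $N=c$ carries the invariant measure
$dX=dS/\|X\|=2\delta(N-c)\,dV$. Hilbert space inner products are written
$(\,\cdot\,,\,\cdot\,)$.

Let $\deg=\rho+\sum x_j\partial/\partial x_j$ and $L=\deg^{\,2}-N\square$.
Up to sign and an additive constant, $L$ is the Casimir operator of $O(p,q)$.
It is essentially self-adjoint on $C_c^\infty(H^\pm)$ \cite{vdB}. The
{\em discrete series component} $L^2_d(H^\pm)$ is the closed span of its
eigenfunctions, and the {\em continuous series component} $L^2_c(H^\pm)$ is the
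orthogonal complement. On the latter $L<0$ (see Proposition \ref{Bessel}), and
we put $\Lambda=\sqrt{-L}$. Functions of $\Lambda$ are extended by zero to
$L^2_d$.

All our operators preserve parity. Unless stated otherwise, we fix
$\epsilon\in\{0,1\}$ and consider only functions with
$\phi(-X)=(-1)^\epsilon\phi(X)$. Define
$$
\kappa=\frac{p-q}2-1+\epsilon,\qquad
S(\nu)=\sin\frac{\pi(\kappa+i\nu)}2=|S(\nu)|\,e^{i\theta(\nu)},
$$
$$
m(\nu)=\frac{2|S(\nu)|^2}{\nu\sinh\pi\nu}
=\frac{\cosh\pi\nu-\cos\pi\kappa}{\nu\sinh\pi\nu}
=\frac1\nu\cdot\begin{cases}
\tanh(\pi\nu/2) & \text{if $\kappa$ is an even integer;}\\
\coth(\pi\nu/2) & \text{if $\kappa$ is an odd integer;}\\
\coth(\pi\nu) & \text{if $n$ is odd.}
\end{cases}
$$

The {\em Schr\"odinger model} is $L^2(C)=L^2(C,d\sigma)$, where
$d\sigma=(2\pi)^{1-n}\delta(N)\,dV$. We identify it with the Hilbert space
$\V$ of solutions of $\square\phi=0$ of the form
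$$
\check f(W)=\int_C e^{i\langle\xi,W\rangle}f(\xi)\,d\sigma(\xi),\qquad
\|\check f\|_\V=\|f\|_{L^2(C)}.
$$
For even $n$ this space carries the representation of $O(p+1,q+1)$ studied in
\cite{KobO,KobM}.

For $\phi\in C_c^\infty(H_R)$, using principal branches, define
$$
(\Pl_R\phi)(W)=-\frac{\Gamma(\rho)}{\pi^{n/2}}\lim_{\eta\to0^+}\int_{H_R}
\biggl(\frac{i^q}{(N(X-W)+i\eta)^\rho}-\frac{i^{-q}}{(N(X-W)-i\eta)^\rho}\biggr)
\phi(X)\,dX.
$$
When $p=q=2$ this is the operator of \cite{FL2,FL3}. Since
$(\Pl_R\phi)(W)=\bigl(\Pl_1\phi(R\,\cdot)\bigr)(W/R)$, it suffices to describe
$\Pl_1$.

\begin{thm}  \label{main}
The operator $\Pl_1$ maps $C_c^\infty(H^+)$ into $\V$ and is closable as an
operator from $L^2(H^+)$ to $\V$. Its closure has the same domain as
$m(\Lambda)^{1/2}$, satisfies $\|\Pl_1\phi\|_\V=4\|m(\Lambda)^{1/2}\phi\|$, and
has kernel exactly $L^2_d(H^+)$. For every $\phi$ in this domain and every
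$t\in\BB R$,
$$
(\Pl_1\phi)(e^t\,\cdot)=-4i\,e^{-\rho t}\cdot\begin{cases}
m(\Lambda)\cos(t\Lambda)\,\phi & \text{on $H^+$;}\\
U\,m(\Lambda)\cos\bigl(t\Lambda-\theta(\Lambda)\bigr)\,\phi & \text{on $H^-$.}
\end{cases}
$$
Here $U:L^2_c(H^+)\to L^2_c(H^-)$ is the unitary intertwining operator of
Proposition \ref{mixed}.
\end{thm}

These are identities of distributions on $H^\pm$. When they are paired with a
test function, one factor $m(\Lambda)^{1/2}$ is moved onto the test function.

For a function $\phi$ on $\{N>0\}$ we apply $\Pl_R$, now meaning the closure,
to $\phi|_{H_R}$, and we set $\Pl'_R\phi=\frac12\frac{d}{d(R^2)}\Pl_R\phi$.
A {\em wave packet} is a harmonic function
\begin{equation}  \label{packet}
\phi(e^tY)=e^{-\rho t}\bigl(e^{it\Lambda}u+e^{-it\Lambda}v\bigr)(Y),
\qquad Y\in H^+,
\end{equation}
where $u,v\in L^2_c(H^+)$ have $\Lambda$-spectrum in a compact subset of
$(0,\infty)$. Let $D=-i\,\deg$, and let $\K_R$ be the Kelvin transform on
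$\{N>0\}$,
$$
(\K_R\phi)(W)=\bigl(R^2/N(W)\bigr)^\rho\,\phi\bigl(R^2W/N(W)\bigr).
$$

\begin{thm}  \label{derivative}
{\rm(a)} Every wave packet is the restriction of a unique element of $\V$.
These elements are dense in $\V$, and $\K_R$ extends to a unitary involution
of $\V$.

{\rm(b)} The operators $\Pl_R$ and $\Pl'_R$ annihilate the harmonic extensions
of the discrete series. On wave packets,
$$
\Pl_R=-2i\,(1+\K_R)\,m(D),\qquad \Pl'_R=R^{-2}\,\K_R\,D\,m(D).
$$

{\rm(c)} The operator $\Pl'_R$ is bounded on the part of $\V$ of parity
$\epsilon$ if and only if $\kappa\in2\BB Z$. In that case its norm is $R^{-2}$.
\end{thm}

In the language of Theorem \ref{FL}, part (b) says that a harmonic function
homogeneous of degree $-\rho+i\nu$ satisfies
$$
(\Pl'_R\phi)(W)=R^{2i\nu-2}\,N(W)^{-i\nu}\,\phi(W)\cdot
\frac{\cosh\pi\nu-\cos\pi\kappa}{\sinh\pi\nu}.
$$
Theorem \ref{FL} is the case $p=q=2$, $\nu=2\im l$. Part (c) shows that the
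$L^2$-boundedness asserted in Lemma 7 of \cite{FL3} holds for odd functions
only. This does not affect Theorem \ref{FL}.

Next we vary the exponent and separate the two boundary values. For
$\lambda\in\BB C$ and $\phi\in C_c^\infty(H^+)$, let
$$
(P^\lambda_\pm\phi)(W)=i^{\pm q}\lim_{\eta\to0^+}\int_{H^+}
\frac{\phi(X)\,dX}{(N(X-W)\pm i\eta)^\lambda},\qquad N(W)\ne0,1.
$$
The limit exists because $0$ is a regular value of $X\mapsto N(X-W)$ on $H^+$.
The answer involves Laplace transforms of the modified Bessel functions,
$$
F_\alpha(\mu,z)=\int_0^\infty s^{\alpha-1}e^{-sz}I_\mu(s)\,ds,\qquad
G_\alpha(\mu,z)=\int_0^\infty s^{\alpha-1}e^{-sz}K_\mu(s)\,ds.
$$
These are Legendre functions; see (\ref{F}) and (\ref{G}).

\begin{thm}  \label{powers}
Let $\lambda=\rho+\alpha$ with $\re\alpha>0$, and put
$c=(2\pi)^{n/2}(2e^t)^{-\lambda}/\Gamma(\lambda)$ and $\mu=\sqrt L$.
In $L^2(H^+)$, for $t\ne0$,
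$$
(P^\lambda_\pm\phi)(e^t\,\cdot)=c\,\Bigl(F_\alpha(\mu,\cosh t)
\pm\frac i\pi\bigl(e^{\mp i\pi\mu}-e^{\mp i\pi\kappa}\bigr)
G_\alpha(\mu,\cosh t)\Bigr)\phi.
$$
On the discrete series $\mu>0$ and the second term is omitted, its coefficient
being zero. On the continuous series either square root may be used.
In $L^2(H^-)$, for all real $t$,
$$
(P^\lambda_\pm\phi)(e^t\,\cdot)=-\frac{2c}\pi\,e^{\mp i\pi(\alpha+\kappa)/2}\,
U\,|S(\Lambda)|\,G_\alpha(i\Lambda,\pm i\sinh t)\,\phi.
$$
In particular, $P^\lambda_+-P^\lambda_-$ annihilates the discrete series.

Moreover, for $t\ne0$, either sign and any $\lambda\in\BB C$, the map
$\phi\mapsto(P^\lambda_\pm\phi)(e^t\,\cdot)$ is bounded on the whole space
$L^2(H^+)$ (both parities) if and only if $\rho<\re\lambda\le\rho+1$.
\end{thm}

\begin{thm}  \label{sharp}
Let $1\le a<\infty$. The operator $\Pl_1$, taken on functions of both parities,
extends to a bounded map $L^a(H^+)\to\V$ if and only if
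$$
2-\frac2n\le a<2.
$$
Equivalently, for $1<r\le\infty$, restriction to the hyperboloid is bounded from
$\V$ to $L^r(H^+)$ if and only if $2<r\le\frac{2(n-1)}{n-2}$. On functions of
parity $\epsilon$, the estimate for $a=r=2$ holds if and only if
$\kappa\in2\BB Z$. It then reads
$\|\phi\|^2_{L^2(H^+)}\le\frac\pi2\|\phi\|^2_\V$, and $\frac\pi2$ is optimal.
\end{thm}

For $SL(2,\BB R)$ the range is $\frac32\le a<2$. We do not determine the best
constants for $a<2$.

\section{Fourier Transforms of Densities on the Hyperboloids}

In this section we compute the restriction to $H^+$ of the Fourier transform
of a density on $H^+$. We start with a general remark.

\begin{lem}  \label{density}
Bounded $O(p,q)$-equivariant operators between the spaces $L^2(H^\pm)$
intertwine $L$. If a Borel function $h(L)$ is defined on all of
$C_c^\infty(H^\pm)$, then $h(L)C_c^\infty(H^\pm)$ is dense in
$(\ker h(L))^\perp$.
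\end{lem}

\pf
An equivariant operator takes test functions to smooth vectors and commutes
with the Casimir operator on them. The first claim then follows from essential
self-adjointness. Hence the invariant subspace $(h(L)C_c^\infty)^\perp$ is
stable under spectral projections. If $v$ lies in it and $h$ is bounded on the
spectral support of $v$, then $h(L)^*v\perp C_c^\infty$, so $h(L)v=0$. Such
vectors $v$ are dense in this subspace.
\qed

For a test function $\phi$ on either hyperboloid, put
$$
\hat\phi(\xi)=\int e^{-i\langle\xi,X\rangle}\phi(X)\,dX,\qquad
A\phi=\hat\phi|_C,\qquad
g^\pm_\phi(s)=\frac{i^\epsilon s^\rho}{(2\pi)^{n/2}}\,
\hat\phi(s\,\cdot)\big|_{H^\pm},\quad s>0.
$$
The dilations $(T_tf)(\xi)=e^{\rho t}f(e^t\xi)$ are unitary on $L^2(C)$.

\begin{lem}  \label{basic}
Let $\phi\in C_c^\infty(H^+)$ and $g^\pm=g^\pm_\phi$.

{\rm(a)} The functions $g^\pm$ are smooth with values in $L^2(H^\pm)$, take
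values in the domain of $L$, and satisfy
$(s\partial_s)^2g^\pm\pm s^2g^\pm=Lg^\pm$.

{\rm(b)} As $s\to\infty$, $g^-$ and its derivative decrease rapidly in
$L^2(H^-)$. The function $g^+$ has a complete asymptotic expansion in
$L^2(H^+)$ in the functions $s^{-j-1/2}e^{\pm is}$, $j\ge0$, with leading term
$$
\sqrt{2/(\pi s)}\,\cos\bigl(s-\pi\kappa/2-\pi/4\bigr)\,\phi.
$$

{\rm(c)} As $s\to0$, $g^\pm(s)$ stays bounded and tends weakly to $0$. For a
test function $\psi$ on either hyperboloid, and for either sign,
$$
\lim_{s\to0}\bigl(g^\pm_\phi(s),g^\pm_\psi(e^ts)\bigr)
=\frac1\pi\,(A\phi,T_tA\psi).
$$
\end{lem}

\pf
The phase $X\mapsto\langle\xi,X\rangle$ is stationary on $H^+$ only when $X$ is
proportional to $\xi$. Hence $\hat\phi$ and its derivatives decrease rapidly on
every closed cone disjoint from $\supp\phi=-\supp\phi$. Such a cone can be
chosen to contain $C$, $H^-$ and all of $H^+$ outside a compact set. This gives
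the smoothness and the decay of $g^-$. The differential equation follows from
$\square\hat\phi=-\hat\phi$ and $N\square=\deg^{\,2}-L$. It shows that
$Lg^\pm\in L^2$ as a distribution, so $g^\pm$ lies in the domain of $L$.

For $Y$ in a compact subset of $H^+$ we apply stationary phase, uniformly in
$Y$, at the two critical points $X=\pm Y$. Near $Y$ write
$X=\sqrt{1-N(Z)}\,Y+Z$ with $Z\in Y^\perp\simeq\BB R^{p-1,q}$. Then
$\langle X,Y\rangle=1-N(Z)/2+\cdots$ and $dX=(1+\cdots)\,dZ$. Thus the leading
term of $\hat\phi(sY)$ is
$$
(2\pi/s)^{(n-1)/2}\Bigl(e^{-is+i\pi(p-q-1)/4}
+(-1)^\epsilon e^{is-i\pi(p-q-1)/4}\Bigr)\phi(Y).
$$
Together with the decay outside a compact set, this proves (b).

The inner product in (c) equals $2(2\pi)^{-n}\int h\,\delta(N\mp s^2)\,dV$,
where $h=\hat\phi\,\overline{T_t\hat\psi}$ is continuous and decreases rapidly
on $\{|N|\le1\}$. In bipolar coordinates,
$$
\int h\,\delta(N-s^2)\,dV=\frac12\int_0^\infty\!\!\int_{S^{p-1}\times S^{q-1}}
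h\bigl(\sqrt{r^2+s^2}\,\omega',r\omega''\bigr)(r^2+s^2)^{\frac{p-2}2}r^{q-1}
\,d\omega'd\omega''dr.
$$
Since $n\ge3$, dominated convergence applies as $s\to0$. The other sign is
symmetric. Taking $\psi=\phi$ and $t=0$ shows that $g^\pm(s)$ is bounded. It is
also uniformly $O(s^\rho)$ pointwise, so it tends weakly to $0$.
\qed

The solution of Bessel's equation of order $\mu$ with the asymptotics in (b) is
\begin{align*}
b(\mu,s)&=\cos\tfrac{\pi(\kappa-\mu)}2\,J_\mu(s)
+\sin\tfrac{\pi(\kappa-\mu)}2\,Y_\mu(s)\\
&=\frac{\sin\frac{\pi(\kappa+\mu)}2\,J_\mu(s)
-\sin\frac{\pi(\kappa-\mu)}2\,J_{-\mu}(s)}{\sin\pi\mu}.
\end{align*}
It is even and entire in $\mu$. We also need
$k(\nu,s)=-\frac2\pi|S(\nu)|K_{i\nu}(s)$. For $\nu>0$ put
$\gamma(\nu)=2^{-i\nu}/\bigl(i\sinh(\pi\nu)\,\Gamma(1+i\nu)\bigr)$, so that
$|S\gamma|^2=m/2\pi$. The power series of $J_{i\nu}$ and $I_{i\nu}$ give
\begin{equation}  \label{small}
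b(i\nu,s)=2\re\bigl[S\gamma\,s^{i\nu}(1+O(s^2))\bigr],\qquad
k(\nu,s)=2\re\bigl[|S|\gamma\,s^{i\nu}(1+O(s^2))\bigr].
\end{equation}
The error terms are uniform in $\nu$ for bounded $s$, because
$|(1+i\nu)_j|\ge j!$. In particular, for bounded $s$,
\begin{equation}  \label{domination}
|b(i\nu,s)|+|k(\nu,s)|\lesssim m(\nu)^{1/2}.
\end{equation}

\begin{prop}  \label{Bessel}
For $\phi\in C_c^\infty(H^+)$ we have $g^+_\phi(s)=b(\sqrt L,s)\phi$. Every
eigenvalue of $L$ on $L^2(H^+)$ has the form $\mu^2$ with $\mu>0$ and
$\mu\in\kappa+2\BB Z$, and $L<0$ on $L^2_c(H^+)$.
\end{prop}

\pf
Let $E$ be the spectral projection of $L$ for a bounded set, and let
$$
h(s)=\sqrt s\,\bigl(Eg^+_\phi(s)-b(\sqrt L,s)E\phi\bigr).
$$
By Lemma \ref{basic}, $h''+h=s^{-2}(L-\frac14)h$ and $h(s)\to0$ as
$s\to\infty$. A solution of $w''+w=0$ that tends to zero vanishes, so
$$
h(s)=\int_s^\infty\sin(\tau-s)\,(L-\tfrac14)h(\tau)\,\frac{d\tau}{\tau^2}.
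$$
As $L$ is bounded on the range of $E$, this gives
$\sup_{s\ge s_0}\|h\|\lesssim s_0^{-1}\sup_{s\ge s_0}\|h\|$. So $h$ vanishes
for large $s$, and hence for all $s$. This proves the formula.

If $\mu\ge0$ and $\mu\notin\kappa+2\BB Z$, then $|b(\mu,s)|\to\infty$ as
$s\to0$. By Lemma \ref{basic}(c) and Fatou's lemma, the set of such $\mu^2$ has
spectral measure zero. If $v$ is an eigenvector with eigenvalue $\mu^2$, weak
convergence gives $b(\mu,s)(\phi,v)\to0$ for all $\phi$. This excludes $\mu=0$,
since $J_0(0)=1$. It excludes imaginary $\mu$ by (\ref{small}).
\qed

The same results hold with $N$ replaced by $-N$. This change preserves $L$,
multiplies $\hat\phi$ by $(-1)^\epsilon$, and replaces $\kappa$ by
$2\epsilon-2-\kappa$. Hence it replaces $S$ by $(-1)^\epsilon\overline S$ and
preserves $m$ and $k$. Thus, for $\psi\in C_c^\infty(H^-)$, the continuous part
of $g^-_\psi(s)$ is $\tilde b(\Lambda,s)\psi$, where
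\begin{equation}  \label{b-tilde}
\tilde b(\nu,s)=2\re\bigl[\overline S\gamma\,s^{i\nu}(1+O(s^2))\bigr].
\end{equation}

\section{Restriction to the Cone and the Proof of Theorem \ref{main}}

In this section we let $s\to0$. The functions (\ref{small}) oscillate, so we use
the mean $\Av h=\lim_{M\to\infty}\frac1M\int_0^Mh(e^{-\tau})\,d\tau$, which
equals $\lim_{s\to0}h(s)$ whenever that limit exists. By (\ref{small}) and
(\ref{b-tilde}), for $\nu>0$,
\begin{equation}  \label{means}
\begin{gathered}
\Av\bigl[b(i\nu,s)\,b(i\nu,e^ts)\bigr]=\frac m\pi\cos\nu t,\qquad
\Av\bigl[k(\nu,s)^2\bigr]=\frac m\pi,\\
\Av\bigl[k(\nu,s)\,\tilde b(\nu,e^ts)\bigr]=\frac m\pi\cos(\nu t-\theta).
\end{gathered}
\end{equation}

\begin{prop}  \label{Gram}
Test functions on $H^+$ lie in the domain of $m(\Lambda)^{1/2}$, and
$$
(A\phi,T_tA\psi)=\bigl(\cos(t\Lambda)\,m(\Lambda)^{1/2}\phi,\;
m(\Lambda)^{1/2}\psi\bigr),\qquad \phi,\psi\in C_c^\infty(H^+).
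$$
\end{prop}

\pf
Insert Proposition \ref{Bessel} into Lemma \ref{basic}(c). On the discrete
series $b=\pm J_\mu$ with $\mu>0$. These functions are bounded by $1$ and tend
to $0$ with $s$, so the discrete series contributes nothing to the limit. For
$\psi=\phi$ and $t=0$, Fatou's lemma and (\ref{means}) give
$\|m(\Lambda)^{1/2}\phi\|\le\|A\phi\|<\infty$. Now (\ref{domination}) allows us
to take the mean under the spectral integral, and (\ref{means}) gives the
formula.
\qed

\begin{prop}  \label{mixed}
There is a unique equivariant unitary operator $U:L^2_c(H^+)\to L^2_c(H^-)$
such that $g^-_\phi(s)=U\,k(\Lambda,s)\phi$ for all $\phi\in C_c^\infty(H^+)$
and $s>0$. For $\psi\in C_c^\infty(H^-)$,
$$
(A\phi,T_tA\psi)=\bigl(U\cos(t\Lambda-\theta(\Lambda))\,m(\Lambda)^{1/2}\phi,\;
m(\Lambda)^{1/2}\psi\bigr).
$$
\end{prop}

\pf
Let $E$ be the spectral projection of $L$ on $L^2(H^-)$ for a bounded set. The
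functions $Eg^-_\phi(s)$ and $K_{\sqrt L}(s)E$ solve the same modified Bessel
equation, and both decay together with their derivatives as $s\to\infty$. Their
Wronskian is a constant multiple of $1/s$, so it vanishes. Since
$K_{\sqrt L}(s)$ is invertible on the range of $E$ for large $s$, we get
$Eg^-_\phi(s)=K_{\sqrt L}(s)v_E$ for a unique vector $v_E$ in this range. For
$\mu\ge0$ we have $K_\mu(s)\to\infty$ as $s\to0$. Hence Lemma \ref{basic}(c)
and Fatou's lemma show that $g^-_\phi(s)\in L^2_c(H^-)$.

If $E$ corresponds to a compact set of values $\nu>0$, write
$Eg^-_\phi(s)=k(\Lambda,s)m(\Lambda)^{-1/2}w_E$. By (\ref{means}),
$\|w_E\|^2=\pi\Av\|Eg^-_\phi\|^2\le\|A\phi\|^2$. So the compatible vectors
$w_E$ are the projections of a single $w\in L^2_c(H^-)$, and
$g^-_\phi(s)=k(\Lambda,s)m(\Lambda)^{-1/2}w$. Averaging once more, with the
help of (\ref{domination}), gives
$\|w\|=\|A\phi\|=\|m(\Lambda)^{1/2}\phi\|$.

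The vector $w$ depends linearly and equivariantly on $\phi$. By
Lemma \ref{density}, the rule $m(\Lambda)^{1/2}\phi\mapsto w$ extends to an
isometry $U$ on $L^2_c(H^+)$ that intertwines $\Lambda$. Thus
$g^-_\phi(s)=Uk(\Lambda,s)\phi$. For fixed $s$ the function $k(\cdot,s)$ is
bounded and has countably many zeros, so $k(\Lambda,s)$ is bounded with dense
range in $L^2_c$. In particular, $U$ is unique.

Replacing $N$ by $-N$, we get an isometry $U'$ on $L^2_c(H^-)$ with
$g^+_\psi(s)=U'k(\Lambda,s)\psi$. The definitions give
$(g^-_\phi(s),\psi)=(\phi,g^+_\psi(s))$. Hence $U^*=U'$, and $U$ is unitary.
The last formula follows from Lemma \ref{basic}(c) with the lower sign,
(\ref{b-tilde}) and (\ref{means}), by dominated convergence.
\qed

We need two facts about $\V$. First, its elements are locally square
integrable. Indeed, $\sigma$ is uniformly bounded on unit cubes $\Omega$. If
$\Psi$ is a test function on $\BB R^n$ supported in a fixed ball, with Fourier
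transform $\hat\Psi$, then Sobolev's inequality gives
$$
\int_C|\hat\Psi|^2\,d\sigma\lesssim\sum_\Omega\sup_\Omega|\hat\Psi|^2
\lesssim\sum_{|\beta|\le n}\|\partial^\beta\hat\Psi\|^2_{L^2}
\lesssim\|\Psi\|^2_{L^2}.
$$
Second, for $\psi\in C_c^\infty(H^\pm)$,
\begin{equation}  \label{trace}
\int_{H^\pm}\check f(e^tY)\,\overline{\psi(Y)}\,dY=e^{-\rho t}\,(f,T_tA\psi)
\end{equation}
as distributions in $t$. The right side is continuous in $t$, and it defines the
restriction of $\check f$ to each hyperboloid.

\vskip5pt
\noindent{\it Proof of Theorem \ref{main}.}
For $\re\lambda>0$, $\eta>0$ and real $x$,
\begin{equation}  \label{Laplace}
(x\pm i\eta)^{-\lambda}=\frac{e^{\mp i\pi\lambda/2}}{\Gamma(\lambda)}
\int_0^\infty s^{\lambda-1}e^{\pm isx-\eta s}\,ds.
\end{equation}
Let $\phi\in C_c^\infty(H^+)$. Stationary phase gives
$\hat\phi(\xi)=O(\|\xi\|^{-\rho-1/2})$. With (\ref{Laplace}), this shows that
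the limit defining $\Pl_1\phi$ exists locally uniformly for $W\ne0$. Near $W=0$
the kernel has no singularity. The limit is the convolution of $\phi\,dX$ with
$-4({\cal E}_+-{\cal E}_-)$, where
$$
{\cal E}_\pm=\frac{i^{\pm q}\,\Gamma(\rho)}{4\pi^{n/2}}\,(N\pm i0)^{-\rho}.
$$
By (\ref{Laplace}) and the Fresnel integral
$$
\int e^{isN(X)-i\langle\xi,X\rangle}\,dV
=(\pi/s)^{n/2}\,e^{i\pi(p-q)/4}\,e^{-iN(\xi)/4s},
$$
the Fourier transform of ${\cal E}_\pm$ is $(N(\xi)\mp i0)^{-1}$ (compare
\cite{GS}, Chapter III, Section 2.6). Hence that of ${\cal E}_+-{\cal E}_-$ is
$2\pi i\,\delta(N)$, and
\begin{equation}  \label{Pl-A}
\Pl_1\phi=-4i\,(A\phi)^\vee.
\end{equation}
For test functions, the theorem now follows from (\ref{trace}) and Propositions
\ref{Gram} and \ref{mixed}. Lemma \ref{density}, applied to
$(1+m(\Lambda))^{1/2}$, shows that $C_c^\infty(H^+)$ is a core for the
self-adjoint operator $m(\Lambda)^{1/2}$. This identifies the closure, and the
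formulas extend by continuity. Since $m>0$, the kernel is $L^2_d(H^+)$.
\qed

The closure agrees with the original integral on the functions considered in
\cite{FL2,FL3}. More generally, let $\phi=L\phi_0$ with $\phi_0$ in the
Harish-Chandra Schwartz space of $H^+$. This covers the $K$-finite vectors of
the discrete series and $K$-finite wave packets with smooth profile. Choose
test functions $\phi_j\to\phi_0$ in that space. Then $L\phi_j\to\phi$ in
$L^1(H^+,\|X\|^{-\rho}dX)$. The convergence also holds in the graph norm of
$m(\Lambda)^{1/2}$, because $\nu^4m(\nu)\lesssim1+\nu^4$. Since the cone has
$n-2$ non-zero principal curvatures, the convolution of
${\cal E}_+-{\cal E}_-$ with a test function is $O(\|X\|^{-\rho})$. So the
integral defining $\Pl_1\phi$ converges as a distribution in $W$ and equals the
closure.

The next corollary explains in what sense $1/m$ is the Plancherel density.

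\begin{cor}
For $\phi\in C_c^\infty(H^+)$, the projection of $\phi$ onto $L^2_c(H^+)$
equals, weakly,
$$
\int_0^\infty\Theta_\nu\phi\;\frac{d\nu}{m(\nu)},\qquad\text{where}\quad
\Theta_\nu\phi=\frac i{4\pi}\int_{\BB R}(\Pl_1\phi)(e^t\,\cdot)\,
e^{(\rho-i\nu)t}\,dt.
$$
\end{cor}

\pf
Let $E_\nu$ be the spectral resolution of $\Lambda$, and let $\psi$ be a test
function. The cosine transform of the finite measure
$m(\nu)\,d(E_\nu\phi,\psi)$ is
$\frac i4e^{\rho t}\bigl((\Pl_1\phi)(e^t\,\cdot),\psi\bigr)$. This is
$O(e^{-\rho|t|})$ by the definition of $\Pl_1$, so Fourier inversion applies.
\qed

\section{Schr\"odinger Model and the Proof of Theorem \ref{derivative}}

In this section we describe $L^2(C)$ in terms of the hyperboloid $H^+$.
We abbreviate $m(\Lambda)$ to $m$ and $\theta(\Lambda)$ to $\theta$.

\begin{prop}  \label{Q}
There is a unitary operator $Q:L^2(C)\to L^2_c(H^+)\oplus L^2_c(H^+)$ with
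$$
Q\,T_tA\phi=2^{-1/2}\bigl(e^{-it\Lambda}m^{1/2}\phi,\;
e^{it\Lambda}m^{1/2}\phi\bigr),\qquad \phi\in C_c^\infty(H^+),\ t\in\BB R.
$$
The spectrum of $\Lambda$ is $[0,\infty)$ for each parity.
\end{prop}

\pf
By Proposition \ref{Gram}, the formula defines an isometry on the closed span
${\cal M}$ of the vectors $T_tA\phi$. Suppose that $(u,v)$ is orthogonal to its
range. Then
$$
(e^{-it\Lambda}m^{1/2}\phi,u)+(e^{it\Lambda}m^{1/2}\phi,v)=0
\qquad\text{for all $t$.}
$$
The two terms are Fourier transforms of measures on disjoint open half-lines,
so both vanish. By Lemma \ref{density}, $u=v=0$. Thus $Q$ is onto.

Let $\psi\in C_c^\infty(H^-)$. By Proposition \ref{mixed}, $Q$ sends the
projection of $A\psi$ onto ${\cal M}$ to
$$
2^{-1/2}\bigl(e^{i\theta}U^*m^{1/2}\psi,\;e^{-i\theta}U^*m^{1/2}\psi\bigr).
$$
This vector has norm $\|m^{1/2}\psi\|$, which equals $\|A\psi\|$ by
Proposition \ref{Gram} applied to $-N$. Hence $A\psi\in{\cal M}$, and so
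$T_tA\psi\in{\cal M}$ for all $t$. If $f\perp{\cal M}$, then (\ref{trace})
shows that $\check f$ vanishes off $C$. As $\check f$ is locally square
integrable, $f=0$. Thus ${\cal M}=L^2(C)$.

Finally, $QT_tQ^{-1}=e^{-it\Lambda}\oplus e^{it\Lambda}$. By the Mellin
transform, the generator of $T_t$ has spectrum $\BB R$ on each parity.
\qed

\noindent{\it Proof of Theorem \ref{derivative}.}
If $Qf=(f_1,f_2)$, then (\ref{trace}) gives
$$
\check f(e^t\,\cdot)=2^{-1/2}e^{-\rho t}\,m^{1/2}
\bigl(e^{it\Lambda}f_1+e^{-it\Lambda}f_2\bigr)\qquad\text{on $H^+$.}
$$
Also, $\check f$ is determined by its restriction to $\{N>0\}$, since
${\cal M}=L^2(C)$. So the wave packet (\ref{packet}) corresponds to
$Qf=\sqrt2\,(m^{-1/2}u,m^{-1/2}v)$, and such pairs are dense. In these
coordinates $D=\Lambda\oplus(-\Lambda)$ and
$\K_R(f_1,f_2)=(R^{-2i\Lambda}f_2,R^{2i\Lambda}f_1)$. This proves (a).

The discrete series is annihilated by $\Pl_R$ for every $R$, and hence by
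$\Pl'_R$. For a wave packet, write $\phi(e^t\,\cdot)=e^{-\rho t}w(t)$ and
$R=e^\tau$. Scaling and Theorem \ref{main} give, on $H^+$,
$$
(\Pl_R\phi)(e^t\,\cdot)=-4i\,e^{-\rho t}\,m\cos\bigl((t-\tau)\Lambda\bigr)w(\tau)
=-2i\,e^{-\rho t}\,m\,\bigl(w(t)+w(2\tau-t)\bigr).
$$
Since $(\K_R\phi)(e^t\,\cdot)=e^{-\rho t}w(2\tau-t)$, this is the first formula
in (b) on $\{N>0\}$, and therefore in $\V$. Applying
$\frac12\frac d{d(R^2)}=\frac1{4R^2}\frac d{d\tau}$ gives the second.

It follows that the norm of $\Pl'_R$ is $R^{-2}\sup_{\nu>0}\nu m(\nu)$. The
supremum is $1$ if $\kappa\in2\BB Z$ and is infinite otherwise. This proves (c).
\qed

\section{The Kernels $(N(X-W)\pm i0)^{-\lambda}$ and the Proof of
Theorem \ref{powers}}

In this section we take Laplace transforms of the formulas for $g^\pm_\phi$.
We use two standard evaluations of Legendre type (see \cite{GR}, 6.62 and
8.715). For $t>0$ and $\re\alpha>0$, with $\re\mu\ge0$ and $\nu$ real,
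\begin{align}
F_\alpha(\mu,\cosh t)&=2^\alpha e^{-(\mu+\alpha)t}\,
\frac{\Gamma(\mu+\alpha)}{\Gamma(\mu+1)}\;
{}_2F_1\bigl(\alpha,\mu+\alpha;\mu+1;e^{-2t}\bigr),  \label{F}\\
G_\alpha(i\nu,\cosh t)&=\frac{\Gamma(\alpha+i\nu)\,\Gamma(\alpha-i\nu)}
{\Gamma(\alpha)\,(\sinh t)^{2\alpha-1}}
\int_0^t(\cosh t-\cosh x)^{\alpha-1}\cos\nu x\,dx.  \label{G}
\end{align}

\noindent{\it Proof of Theorem \ref{powers}.}
For $X\in H^+$ we have $N(X-e^tY)=2e^t(z-\langle X,Y\rangle)$. Here $z=\cosh t$
if $Y\in H^+$, and $z=-\sinh t$ if $Y\in H^-$. Let $g$ stand for $g^+_\phi$ or
$g^-_\phi$ accordingly. From (\ref{Laplace}) and $\kappa=\rho-q+\epsilon$ we
obtain
\begin{equation}  \label{P-g}
(P^\lambda_\pm\phi)(e^t\,\cdot)=c\,e^{\mp i\pi(\alpha+\kappa)/2}
\lim_{\eta\to0^+}\int_0^\infty s^{\alpha-1}e^{\pm isz-\eta s}\,g(s)\,ds.
\end{equation}
The integral converges in $L^2$ near $s=0$ by Lemma \ref{basic}(c). The limit
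exists in $L^2$ by Lemma \ref{basic}(b); on $H^+$ this uses $z\ne\pm1$. It
therefore suffices to evaluate (\ref{P-g}) after projecting onto one
eigenspace, or onto a compact set of values $\nu>0$. There all estimates are
uniform in the spectral parameter.

On $H^-$, substituting $g=Uk(\Lambda,s)\phi$ gives the stated formula at once.
On $H^+$ we have $g=b(\mu,s)\phi$. In the half-plane $\re s\ge0$ the function
$b$ is bounded near $0$ and is $O(e^{|\im s|})$ at infinity. Since $z>1$, we may
rotate the path of integration to $\pm i\BB R_+$. This produces the factor
$e^{\pm i\pi\alpha/2}$. From $J_\mu(\pm is)=e^{\pm i\pi\mu/2}I_\mu(s)$ and
$I_{-\mu}=I_\mu+\frac2\pi\sin(\pi\mu)K_\mu$ we find
$$
e^{\mp i\pi\kappa/2}\,b(\mu,\pm is)=I_\mu(s)\pm\frac i\pi
\bigl(e^{\mp i\pi\mu}-e^{\mp i\pi\kappa}\bigr)K_\mu(s).
$$
This gives the formula on $H^+$. Subtracting the two signs, we get
\begin{equation}  \label{difference}
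\bigl((P^\lambda_+-P^\lambda_-)\phi\bigr)(e^t\,\cdot)
=\frac{4ic}\pi\,|S(\Lambda)|^2\,G_\alpha(i\Lambda,\cosh t)\,\phi
\qquad\text{on $H^+$.}
\end{equation}

We turn to boundedness, first for $\re\alpha>0$. Since $0<I_\mu\le I_0$ for
$\mu>0$, the multiplier is bounded on the discrete series. On the continuous
series it is continuous in $\nu\ge0$. Let $\mu\to\infty$ along the imaginary
axis. The ratios $(\mu+\alpha)_j/(\mu+1)_j$ tend to $1$ and are bounded by a
fixed polynomial in $j$. So we may pass to the limit termwise in (\ref{F}),
which gives
$$
F_\alpha(\mu,\cosh t)\sim\mu^{\alpha-1}e^{-\mu|t|}(\sinh|t|)^{-\alpha}.
$$
Consequently
$G_\alpha(\mu,z)=\frac\pi{2\sin\pi\mu}\bigl(F_\alpha(-\mu,z)-F_\alpha(\mu,z)\bigr)$
is exponentially small. Choose $\mu=\mp i\nu$, so that the coefficient of
$G_\alpha$ stays bounded. The modulus of the multiplier is then asymptotic to a
positive multiple of $\nu^{\re\alpha-1}$. By Proposition \ref{Q}, the operator
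is bounded exactly when $\re\alpha\le1$.

Finally, let $\re\lambda\le\rho$. Take a non-zero $\phi\ge0$ supported in a
small neighborhood of $(1,0,\dots,0)$. For large $Y\in H^+$ with
$y_1\le-\|Y\|/2$, the ratio $(z-\langle X,Y\rangle)/|y_1|$ is close to $1$ on
$\supp\phi$. Hence $|(P^\lambda_\pm\phi)(e^tY)|\gtrsim\|Y\|^{-\re\lambda}$.
The part of this region where $M\le\|Y\|\le2M$ has measure comparable to
$M^{2\rho}$. So this function is not in $L^2(H^+)$.
\qed

\section{Sharp $L^a$ Estimates and the Proof of Theorem \ref{sharp}}
\label{sharp-section}

In this section functions need not have a fixed parity. By (\ref{Pl-A}), the
first assertion of Theorem \ref{sharp} concerns the inequality
\begin{equation}  \label{La}
\|A\phi\|_{L^2(C)}\lesssim\|\phi\|_{L^a(H^+)},\qquad\phi\in C_c^\infty(H^+).
\end{equation}
By (\ref{trace}), the trace inequality with $1/a+1/r=1$ is its dual.

For $z=\cosh t\in(1,2)$, let $B^\lambda_z$ be the operator on $H^+$ with kernel
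$$
i^q\bigl(z-\langle X,Y\rangle+i0\bigr)^{-\lambda}
-i^{-q}\bigl(z-\langle X,Y\rangle-i0\bigr)^{-\lambda}.
$$

\begin{lem}  \label{edge}
Let $0<\beta\le\frac12$. There is a constant $M$, independent of $z\in(1,2)$,
such that $\|B^\lambda_z\|_{L^2\to L^2}\le Me^{M|\im\lambda|}$ on the line
$\re\lambda=\rho+\beta$.
\end{lem}

\pf
By (\ref{difference}), on each parity,
$$
B^\lambda_z=\frac{4i(2\pi)^{n/2}}{\pi\,\Gamma(\lambda)}\,|S(\Lambda)|^2\,
G_\alpha(i\Lambda,z),\qquad\alpha=\lambda-\rho.
$$
Since $\cosh t-\cosh x\ge(t^2-x^2)/2$, the integral in (\ref{G}) is
$O(t^{2\beta-1})$. For $0<\beta\le\frac12$, Stirling's formula gives
$|\Gamma(\beta+iy)|\lesssim e^{-\pi|y|/2}$ for all real $y$. Therefore
$$
|G_\alpha(i\nu,z)|\lesssim
\frac{e^{-\frac\pi2(|\im\alpha+\nu|+|\im\alpha-\nu|)}}{|\Gamma(\alpha)|}
\le\frac{e^{-\pi\nu}}{|\Gamma(\alpha)|}.
$$
Now $|S(\nu)|^2\le e^{\pi\nu}$, and $1/\Gamma$ grows at most exponentially on
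vertical lines.
\qed

We use the following case of Stein's interpolation theorem \cite{Ste1}.
Consider an analytic family of operators on the strip
$0\le\re\lambda\le\lambda_1$, whose matrix coefficients on simple functions grow
at most exponentially. Suppose that its $L^1\to L^\infty$ norm on the left edge
and its $L^2\to L^2$ norm on the right edge are at most $Me^{M|\im\lambda|}$.
Then at $\lambda=\vartheta\lambda_1$, $0<\vartheta<1$, it is bounded from $L^a$
to $L^{a'}$, where $1/a=1-\vartheta/2$. The bound depends only on $M$,
$\lambda_1$ and $\vartheta$.

\vskip5pt
\noindent{\it Proof of Theorem \ref{sharp}.}
Let $\chi\in C_c^\infty(1,2)$ with $\chi\ge0$ and $\int\chi=1$, and set
$B^\lambda=\int\chi(z)B^\lambda_z\,dz$. The kernel of $B^\lambda$ is entire in
$\lambda$. On the strip $0\le\re\lambda\le\rho+\frac12$ it is bounded by
$M_\chi e^{M_\chi|\im\lambda|}$. For $\re\lambda\le\frac12$ this follows from
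local integrability in $z$. For $\re\lambda\ge\frac12$ it follows from
(\ref{Laplace}) and the rapid decay of the Fourier transform of $\chi$.

On the line $\re\lambda=0$ the kernel is bounded by $2e^{\pi|\im\lambda|}$,
whatever $\chi$ is. On the line $\re\lambda=\rho+\beta$ we have the bound of
Lemma \ref{edge}, again independent of $\chi$. Interpolating at $\lambda=\rho$,
we obtain, uniformly in $\chi$,
$$
|(B^\rho\phi,\phi)|\lesssim\|\phi\|^2_{L^a},\qquad
\frac1a=1-\frac\rho{2(\rho+\beta)}.
$$
As $\beta$ runs over $(0,\frac12]$, the exponent $a$ runs over
$[2-\frac2n,2)$. By (\ref{Pl-A}) and (\ref{trace}),
$$
(B^\rho_{\cosh t}\phi,\phi)=\frac{2i(2\pi)^{n/2}}{\Gamma(\rho)}\,(A\phi,T_tA\phi),
$$
and this is continuous at $t=0$. Letting $\chi$ concentrate at $z=1$ proves
(\ref{La}) in the stated range.

To see that the lower bound on $a$ is necessary, let $\phi_\delta\ge0$ be a bump
function of height $1$ and width $\delta$ at a fixed point of $H^+$. Then
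$|\hat\phi_\delta(\xi)|\gtrsim\delta^{n-1}$ on a ball of radius comparable to
$1/\delta$, and the $\sigma$-measure of this ball is comparable to
$\delta^{2-n}$. So $\|A\phi_\delta\|^2\gtrsim\delta^n$, while
$\|\phi_\delta\|^2_{L^a}\lesssim\delta^{2(n-1)/a}$. Thus (\ref{La}) forces
$a\ge2-2/n$.

For $a=2$ and parity $\epsilon$, Theorem \ref{main} and Proposition \ref{Q} give
$\|A\|^2=\sup_{\nu>0}m(\nu)$. This equals $\pi/2$ if $\kappa\in2\BB Z$ and is
infinite otherwise. The second alternative occurs for at least one parity, so
(\ref{La}) fails for $a=2$. It fails for $a>2$ as well, since otherwise the
Riesz-Thorin theorem and the case $a<2$ would give it for $a=2$.
\qed

\end{document}
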